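\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QP}{\mathsf{DTIME}(n^{\mathrm{polylog}(n)})}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\N}{\mathbb{N}}

\title{PCP-Free Inapproximability of Unit-Length\\ Unique-Machine Precedence Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Unique-Machine Precedence Scheduling (UMPS), every job comes with the machine that must run it, and the goal is to minimize the makespan under precedence constraints. Guruswami, Ren, and Tang (2026) showed that, for unit-length jobs, every constant-factor approximation is NP-hard, and that a $(\log N)^\gamma$-approximation, for some $\gamma>0$, would put NP in quasi-polynomial time. Their proof rests on two PCP-based theorems about hypergraph coloring.

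\smallskip
We give a short proof of both results, with $\gamma=1/5$, that uses nothing beyond the NP-completeness of 3SAT.

\smallskip
The proof substitutes a $4$-versus-$5$ gadget into itself $t$ times, allowing a task to use several machines. The lower bound for the gadget holds even for fractional schedules, and such bounds multiply under substitution. Returning to one machine per job loses only a harmonic sum, and leaves a gap of $4^t$ versus $5^t/(3t)$.
\end{abstract}

\section{Introduction}

A scheduler usually decides both where and when each job runs. \emph{Unique-Machine Precedence Scheduling} (UMPS) removes the first decision: the machine of each job is part of the input, together with an arbitrary acyclic precedence relation. The problem was introduced by Davies, Kulkarni, Rothvoss, Sandeep, Tarnawski, and Zhang~\cite{DKRSTZ}.

UMPS contains job shop scheduling, which is hard to approximate within nearly logarithmic factors for general lengths~\cite{MS} and within any factor below $5/4$ for unit lengths~\cite{WHH}. In turn, it reduces to scheduling with non-uniform communication delays~\cite{DKRSTZ,RSY}, so lower bounds for UMPS carry over to those models. Davies et al.\ expect the unit-length case to be far harder than the bound $5/4$ suggests.

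\begin{conjecture}[\cite{DKRSTZ}]\label{conj}
For some $\varepsilon>0$, finding an $n^\varepsilon$-approximate schedule for UMPS with $n$ unit-length jobs is NP-hard.
\end{conjecture}

They obtained superconstant hardness from a hypothesis of Bazzi and Norouzi-Fard~\cite{BN} on layered graphs. (Jansen and Ohnesorge~\cite{JO} recently derived the hardness of a layered-graph problem of this kind from that of Uniform Sparsest Cut, and applied it to identical machines.) Guruswami, Ren, and Tang~\cite{GRT} then proved the following two theorems, the second with an unspecified exponent $\gamma>0$.

\begin{theorem}\label{thm:np}
For every constant $\rho>1$, it is NP-hard to approximate unit-length UMPS within a factor $\rho$.
\end{theorem}

\begin{theorem}\label{thm:quasi}
Let $0<\gamma<\log_3(5/4)$, for instance $\gamma=1/5$. Unless $\NP\subseteq\QP$, no polynomial-time algorithm approximates unit-length UMPS instances of size $N$ within a factor $(\log N)^\gamma$.
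\end{theorem}

Their reduction starts from hypergraph coloring. It needs the theorem of Guruswami and Lee~\cite{GL} for the first result, and the low-degree long code construction of Guruswami, Harsha, H{\aa}stad, Srinivasan, and Varma~\cite{GHHSV} for the second. Both are built on the PCP theorem. Without PCPs, \cite{GRT} reaches every factor below $4/3$.

In this paper we derive both theorems from a single elementary reduction from 3SAT. No earlier hardness of approximation result is used.

Two ingredients come from~\cite{GRT}. One is the $4$-versus-$5$ gadget in its appendix. The other is the hypergraph composition of Erd\H{o}s and Lov\'asz~\cite{EL}, which \cite{GRT} applies to a coloring instance that already has a large gap. We extend the composition to precedence constraints and apply it to the gadget, so that it creates the gap. Fractional schedules with our precedence condition appear in~\cite{DKRSTZ}, in a reduction to related machines. Amplifying a gap by products is a classical idea~\cite{GJ,KMR}, as is the multiplicativity of the fractional chromatic number under lexicographic products; see~\cite{CLN} for products taken before a reduction. Our contribution is a cost for fractional schedules that multiplies under composition (Lemma~\ref{lem:mult}) and bounds the UMPS makespan from below with only logarithmic loss (Lemma~\ref{lem:sound}).

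As a side result, Appendix~\ref{app} shows that a different gadget improves Theorem~\ref{thm:quasi} to every $\gamma<1$. That improvement does use a PCP-based result, and the main text does not depend on it. We do not settle Conjecture~\ref{conj}.

\subsection{Proof overview}

Consider first the gadget of~\cite{GRT}. Each variable of a 3SAT formula has a machine with two jobs, one per literal. Each clause has a machine with three jobs, and each of these waits for one literal of the clause. A satisfying assignment gives makespan $4$. If there is none, some clause waits for three literals that all ran second, which forces makespan $2+3=5$.

We would like to replace every job by a copy of the whole instance and obtain $16$ versus $25$. The obstacle is that copies replacing jobs of the same machine must be kept from running side by side. We therefore allow a \emph{task} to use many machines. For every way of selecting one machine from each of these copies, we create a machine shared by the tasks of all the selected ones. At any moment, one of the new machines selects the busiest machine of every copy, so its load is the sum of the loads of the copies. Seen from outside, each copy thus behaves like one job whose work is spread over time. The bound $2+3$ survives such spreading, and $t$ levels give $4^t$ versus $5^t$.

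Finally we split each task into unit jobs, one for each of its machines. These jobs need not run simultaneously. However, if we spread each task evenly over the interval spanned by its jobs, a machine with $h$ tasks has load $O(\log h)$ at all times. Here $h\le 3^t$, so only a factor $O(t)$ is lost.

Section~\ref{sec:pre} contains the definitions. Section~\ref{sec:red} gives the reduction and deduces the two theorems, and Section~\ref{sec:amp} analyzes the composition.

\section{Preliminaries}\label{sec:pre}

\begin{definition}[Unit-Length UMPS]
An instance $\Gamma$ is a set of jobs, each assigned to one machine, with an acyclic precedence relation $\prec$. A \emph{schedule} gives each job $j$ a start time $s(j)\ge0$, so that $|s(j)-s(j')|\ge1$ for distinct jobs on the same machine and $s(j)+1\le s(j')$ whenever $j\prec j'$. Its \emph{makespan} is $\max_j s(j)+1$, and $\OPT(\Gamma)$ is the least makespan.
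\end{definition}

Rounding all start times down preserves both conditions. We therefore take start times in $\N=\{0,1,2,\dots\}$, whose elements we call \emph{slots}.

\begin{definition}[Task System]
A \emph{task system} $H=(V,E,\prec)$ consists of a finite nonempty set $V$ of tasks, a family $E$ of nonempty subsets of $V$ (the hyperedges) whose union is $V$, and a strict partial order $\prec$ on $V$. Its \emph{rank} is the largest size of a hyperedge.

A \emph{$k$-coloring} of $H$ is a map $c:V\to\{0,\dots,k-1\}$ that is injective on every hyperedge and has $c(u)<c(v)$ whenever $u\prec v$. The least such $k$ is denoted by $\chi(H)$.
\end{definition}

\begin{definition}[Fractional Schedule]
A \emph{fractional schedule} $f$ of $H$ gives each task $v$ a finitely supported function $f_v:\N\to\mathbb R_{\ge0}$, such that
\begin{enumerate}
\item $\sum_x f_v(x)\ge1$ for every task $v$, and
\item if $u\prec v$, $f_u(x)>0$ and $f_v(y)>0$, then $x<y$.
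\end{enumerate}
The \emph{load} of slot $x$ is
\[
L_f(x)=\max_{e\in E}\ \sum_{v\in e}f_v(x),
\]
and the \emph{cost} of $f$ is $\sum_x L_f(x)$. Let $\phi(H)$ be the infimum of the costs of all fractional schedules.
\end{definition}

One may think of a hyperedge as a machine, and of $f_v(x)$ as the part of $v$ done in slot $x$. Each slot is then charged for its busiest machine. Since every task lies in a hyperedge, $\phi(H)\ge1$.

\section{A Reduction from Task Systems to Unit-Length UMPS}\label{sec:red}

\begin{theorem}\label{thm:red}
From a task system $H$ of rank at most $h$, one can construct in polynomial time a unit-length UMPS instance $\Gamma$ with
\[
\frac{\phi(H)}{2\ln(h+1)}\ \le\ \OPT(\Gamma)\ \le\ \chi(H).
\]
\end{theorem}

\subsection{Construction}

Each hyperedge $e$ becomes a machine $M_e$, which holds one unit job $J_{v,e}$ for each $v\in e$. Whenever $u\prec v$, we require $J_{u,e}\prec J_{v,e'}$ for all hyperedges $e\ni u$ and $e'\ni v$.

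\subsection{Completeness}

\begin{lemma}[Completeness]
$\OPT(\Gamma)\le\chi(H)$.
\end{lemma}
\begin{proof}
Given a $k$-coloring $c$, run every job $J_{v,e}$ in slot $c(v)$. The two conditions on $c$ say that this is a schedule, and its makespan is at most $k$.
\end{proof}

\subsection{Soundness}

\begin{lemma}[Soundness]\label{lem:sound}
$\phi(H)\le 2\ln(h+1)\cdot\OPT(\Gamma)$.
\end{lemma}
\begin{proof}
Take a schedule of makespan $T$. The \emph{window} $W_v$ of a task $v$ is the smallest interval of slots containing all the jobs $J_{v,e}$. Let $f_v$ equal $1/|W_v|$ on $W_v$ and $0$ elsewhere. If $u\prec v$, then $W_u$ lies entirely before $W_v$, so $f$ is a fractional schedule.

Fix a slot $x$ and a hyperedge $e$. Among the tasks of $e$, consider those whose windows contain $x$, and let $w_1\le\dots\le w_r$ be the sizes of these windows, where $r\le h$. The first $i$ of the windows lie within the $2w_i-1$ slots centered at $x$. Their $i$ tasks each have a job on $M_e$ in these slots, so $i\le 2w_i-1$. Hence
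\[
\sum_{v\in e}f_v(x)=\sum_{i=1}^r\frac1{w_i}\le\sum_{i=1}^h\frac{2}{i+1}\le2\ln(h+1).
\]
Thus every slot has load at most $2\ln(h+1)$, and only the slots $0,\dots,T-1$ have nonzero load.
\end{proof}

\subsection{Unit-Length UMPS Hardness}

It remains to produce task systems that have small $\chi$ in the Yes case and large $\phi$ in the No case. We start with the gadget of~\cite[Appendix~A]{GRT} and check that its lower bound holds for fractional schedules.

\begin{lemma}\label{lem:base}
From a 3SAT formula $\Phi$, one can construct in polynomial time a task system $H$ of rank at most $3$ such that
\begin{itemize}
\item (Yes) if $\Phi$ is satisfiable, then $\chi(H)\le4$;
\item (No) if $\Phi$ is unsatisfiable, then $\phi(H)\ge5$.
\end{itemize}
\end{lemma}
\begin{proof}
For each variable $z$, the literals $z$ and $\bar z$ are tasks and form a hyperedge. For each clause $C=(\ell_1\vee\ell_2\vee\ell_3)$, three new tasks $C_1,C_2,C_3$ form a hyperedge, and we set $\ell_i\prec C_i$ for $i=1,2,3$.

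Given a satisfying assignment, color the true literals $0$ and the false literals $1$. In each clause $C$, give color $1$ to one task $C_i$ whose literal is true, and colors $2$ and $3$ to the other two. This is a $4$-coloring.

Now let $\Phi$ be unsatisfiable and let $f$ be a fractional schedule. Write $\last(\ell)$ for the last slot in which $f_\ell$ is positive. Of the two literals of each variable, declare false the one with the larger value of $\last$, breaking ties arbitrarily. Some clause $C$ then has only false literals. Let $\ell$ be a literal of $C$ minimizing $\last(\ell)$, and put $\theta=\last(\ell)$. Both $f_\ell$ and $f_{\bar\ell}$ are supported on slots $x\le\theta$, while $f_{C_1},f_{C_2},f_{C_3}$ are supported on slots $x>\theta$. Therefore
\[
\sum_x L_f(x)\ \ge\ \sum_{x\le\theta}\bigl(f_\ell(x)+f_{\bar\ell}(x)\bigr)+\sum_{x>\theta}\sum_{i=1}^3f_{C_i}(x)\ \ge\ 2+3.\qedhere
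\]
\end{proof}

The next theorem is proved in Section~\ref{sec:amp}.

\begin{theorem}[Amplification]\label{thm:amp}
Let $h,n\ge2$, and let $H$ be a task system of rank at most $h$ with at most $n$ tasks and at most $n$ hyperedges. For every integer $t\ge1$, one can construct in time $n^{O(h^t)}$ a task system $H^{(t)}$ of rank at most $h^t$ with
\[
\chi(H^{(t)})\le\chi(H)^t\qquad\text{and}\qquad\phi(H^{(t)})\ge\phi(H)^t.
\]
\end{theorem}

Apply Lemma~\ref{lem:base}, Theorem~\ref{thm:amp} and Theorem~\ref{thm:red} in this order. As $2\ln(3^t+1)\le2t\ln4<3t$, we obtain the following.

\begin{corollary}\label{cor:gap}
From a 3SAT formula $\Phi$ of size $n$ and an integer $t\ge1$, one can construct in time $n^{O(3^t)}$ a unit-length UMPS instance $\Gamma$ such that
\begin{itemize}
\item (Yes) if $\Phi$ is satisfiable, then $\OPT(\Gamma)\le4^t$;
\item (No) if $\Phi$ is unsatisfiable, then $\OPT(\Gamma)\ge5^t/(3t)$.
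\end{itemize}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Use Corollary~\ref{cor:gap} with a constant $t$ such that $(5/4)^t/(3t)>\rho$. The reduction takes polynomial time, and a $\rho$-approximation separates the two cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Take logarithms to base $2$. Let $\beta=(5/4)\cdot3^{-\gamma}>1$, fix an integer $K\ge1$ with $\beta^K\ge2$, and use Corollary~\ref{cor:gap} with $t=K\lceil\log\log n\rceil$. Then $\beta^t\ge\log n$ and $3^t=\mathrm{polylog}(n)$. The reduction runs in time $n^{\mathrm{polylog}(n)}$, and the size $N$ of its output satisfies $\log N=O(3^t\log n)$. Since $\gamma<1$,
\[
\frac{(5/4)^t/(3t)}{(\log N)^\gamma}
=\Omega\!\left(\frac{\beta^t}{t\,(\log n)^\gamma}\right)
=\Omega\!\left(\frac{(\log n)^{1-\gamma}}{\log\log n}\right)\longrightarrow\infty .
\]
So for large $n$ a polynomial-time $(\log N)^\gamma$-approximation separates the two cases, and decides 3SAT in time $n^{\mathrm{polylog}(n)}$. The value $\gamma=1/5$ is allowed because $(5/4)^5=3125/1024>3$.
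\end{proof}

\section{Task System Amplification}\label{sec:amp}

\subsection{Composition of Task Systems}

We compose the hyperedges as in~\cite{EL,GRT} and order the tasks lexicographically.

\begin{definition}[Composition]
For task systems $G=(V_G,E_G,\prec_G)$ and $H=(V_H,E_H,\prec_H)$, the task system $G\circ H$ has task set $V_G\times V_H$. We set $(p,u)\prec(q,v)$ if $p\prec_Gq$, or if $p=q$ and $u\prec_Hv$. For every $e\in E_G$ and every choice of hyperedges $e_p\in E_H$, one for each $p\in e$, there is a hyperedge
\[
\{(p,v):p\in e,\ v\in e_p\}.
\]
\end{definition}

\begin{lemma}\label{lem:color}
$\chi(G\circ H)\le\chi(G)\,\chi(H)$.
\end{lemma}
\begin{proof}
Take optimal colorings $c_G$ and $c_H$. Give $(p,v)$ the color $(c_G(p),c_H(v))$, and number these pairs in lexicographic order. The colors increase along $\prec$. Two distinct tasks of a hyperedge either have distinct first coordinates in $e$, which $c_G$ separates, or have the same first coordinate $p$ and distinct second coordinates in $e_p$, which $c_H$ separates.
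\end{proof}

\begin{lemma}\label{lem:mult}
$\phi(G\circ H)\ge\phi(G)\,\phi(H)$.
\end{lemma}
\begin{proof}
Let $f$ be a fractional schedule of $G\circ H$. For each $p\in V_G$, the functions $(f_{(p,v)})_{v\in V_H}$ form a fractional schedule of $H$. Let $g_p$ be its load divided by $\phi(H)$:
\[
g_p(x)=\frac1{\phi(H)}\ \max_{e'\in E_H}\ \sum_{v\in e'}f_{(p,v)}(x).
\]
By the definition of $\phi(H)$, we have $\sum_xg_p(x)\ge1$. If $p\prec_Gq$, $g_p(x)>0$ and $g_q(y)>0$, then $f_{(p,u)}(x)>0$ and $f_{(q,v)}(y)>0$ for some $u$ and $v$, so $x<y$. Hence $g$ is a fractional schedule of $G$.

In a hyperedge of $G\circ H$, the hyperedges $e_p$ are chosen independently of one another. So, for every slot $x$,
\[
L_f(x)=\max_{e\in E_G}\ \sum_{p\in e}\ \max_{e_p\in E_H}\ \sum_{v\in e_p}f_{(p,v)}(x)=\phi(H)\,L_g(x).
\]
Summing over $x$ shows that $f$ costs at least $\phi(H)\,\phi(G)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amp}}

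\begin{proof}
Let $H^{(1)}=H$ and $H^{(t)}=H\circ H^{(t-1)}$. The bounds on $\chi$ and $\phi$ follow by induction from Lemmas~\ref{lem:color} and~\ref{lem:mult}. The system $H^{(t)}$ has rank at most $h^t$ and at most $n^t$ tasks. Its number $m_t$ of hyperedges satisfies $m_1\le n$ and $m_t\le n\,m_{t-1}^{\,h}$, so
\[
m_t\le n^{1+h+\dots+h^{t-1}}\le n^{h^t}.
\]
Listing the tasks, the order and the hyperedges therefore takes time $n^{O(h^t)}$.
\end{proof}

\appendix
\section{A $(\log N)^{1-\varepsilon}$-Inapproximability}\label{app}

The exponent $\log_3(5/4)$ comes from a gadget with rank $3$ and gap $5/4$. Here we use a gadget with rank $2$ and gap close to $2$. It is a pared-down form of the layered reduction in~\cite{GRT}.

\begin{theorem}
Theorem~\ref{thm:quasi} holds for every $0<\gamma<1$.
\end{theorem}

\begin{proof}
We use the following consequence of a theorem of Khot~\cite{Khot} (see also~\cite{MS}). For every sufficiently large constant $k$, it is NP-hard to distinguish $k$-colorable graphs on a vertex set $U$ from graphs whose independent sets all have size at most $|U|/k^3$. Fix such a $k$ with $\lambda:=2/(1+1/k)^2>2^\gamma$.

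\paragraph{Construction.}
Given a graph on $U$, let $H$ have the tasks $(u,i)$ for $u\in U$ and $1\le i\le k^2$, with $(u,i)\prec(u,j)$ for $i<j$. The hyperedges are all singletons, and the pairs $\{(u,i),(w,i)\}$ for every edge $uw$ and every $i$.

\paragraph{Completeness.}
If $c:U\to\{0,\dots,k-1\}$ properly colors the graph, give $(u,i)$ the color $c(u)+i-1$. This shows that $\chi(H)\le k^2(1+1/k)$.

\paragraph{Soundness.}
Let $f$ be a fractional schedule, fix a slot $x$, and put $L=L_f(x)$. For each $u$, at most one of the values $f_{(u,i)}(x)$ is positive, and it is at most $L$. For each $i$, the vertices $u$ with $f_{(u,i)}(x)>L/2$ form an independent set. In the No case, therefore, at most $k^2\cdot|U|/k^3=|U|/k$ of the values exceed $L/2$, and
\[
\sum_{u,i}f_{(u,i)}(x)\le\frac{L}{2}\Bigl(1+\frac1k\Bigr)|U|.
\]
Summed over $x$, the left side is at least $k^2|U|$. Hence $\phi(H)\ge2k^2/(1+1/k)$, which is $\lambda$ times the bound in the Yes case.

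\medskip
Theorem~\ref{thm:amp} with $h=2$ and Theorem~\ref{thm:red} now give a UMPS gap of $\lambda^t/(3t)$ in time $n^{O(2^t)}$, where $n$ is the size of the graph. The proof of Theorem~\ref{thm:quasi} applies with $\lambda$ in place of $5/4$ and $2^t$ in place of $3^t$, taking $\beta=\lambda\cdot2^{-\gamma}>1$.
\end{proof}

\end{document}
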